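\documentclass[nonacm,acmsmall]{acmart}
\usepackage{enumitem}
\setcopyright{none}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Euc}{\mathsf{Euc}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{The Price of Correct Graph Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Search graphs for nearest-neighbor problems are often analyzed through
\textit{navigability}, which costs $\Theta(n^{3/2})$ edges in the worst case.
Navigability is a proxy for the property one actually wants: started
anywhere, the search should answer every query well. We study the cost of
that property itself for distance-adaptive beam search, which continues while
some unexpanded point is within a factor $s$ of the best distance found.

For general metrics we determine the cost for every slack $s$ and every
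approximation factor $c$. It is $\Theta(n^{1+1/\ell})$ edges, where
$\ell=\lfloor (s-1)\frac c{c+1}\rfloor+\lfloor (s+1)\frac c{c+1}\rfloor$.
For example, exact search needs $\Theta(n^2)$ edges when $s<3$, but only
$\Theta(n^{4/3})$ when $s=3$, which is less than the cost of navigability.
The analogous lower bound for spanners is the Erd\H{o}s girth conjecture.
Ours is unconditional, because search is governed by theta graphs rather than
by cycles.

In Euclidean space we locate the exact curve of parameters at which
subquadratic graphs become possible; for exact search the threshold is
$s=\sqrt{2+\sqrt2}$. We also show that the Euclidean $n^{3/2}$ barrier does
not survive any positive slack: at $s=1+\eps$, every dataset has a graph with
$n^{3/2-\Omega(\eps^2)}$ edges on which every data point is found from every
start.
\end{abstract}

\keywords{nearest-neighbor search, navigability, beam search, theta graphs,
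Zarankiewicz problem}

\maketitle

\section{Introduction}
\label{sec:introduction}

In nearest-neighbor search, a set $P$ of $n$ points in a metric space is
preprocessed so that, given a query $q$, one can report a point of $P$ that
is closest, or nearly closest, to $q$. Widely used systems such as HNSW and
DiskANN store a directed graph on $P$ and explore it, always expanding the
most promising point seen so far~\cite{hnsw,diskann}. A basic question is how
many edges the graph needs for this exploration to be correct.

Work on this question for unrestricted data has centered on
\emph{navigability}: every point must have, for each other point $t\in P$, an
out-neighbor that is closer to $t$. Diwan et al.~\cite{diwan} determined its
worst-case cost up to logarithmic factors. Conway et al.~\cite{conway} proved
the upper bound $O(n^{3/2})$, and Waizer and Danieli~\cite{waizer} matched it
in Euclidean space through a connection with the Zarankiewicz problem. The
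latter paper also settles the cost of the almost navigability of Avi and
Musco~\cite{avimusco}.

These properties concern only queries that belong to $P$, and almost
navigability does not make greedy search succeed even on
those~\cite{avimusco}. Two routes to guarantees for all queries are known.
Indyk and Xu~\cite{indykxu} strengthen the graph to an $\alpha$-reachable one,
which in high dimension may have to be complete~\cite{adaptive}. Al-Jazzazi et
al.~\cite{adaptive} strengthen the search. Their \emph{distance-adaptive beam
search} expands points up to $s$ times farther from the query than the best
point found. They prove that on a navigable graph it returns a
$c$-approximate nearest neighbor whenever $c(s-1)\geq2$, and they find that it
outperforms fixed-width beam search in experiments. Agrawal and
Shiragur~\cite{agrawal} combine the two analyses.

Each of these results fixes a sufficient condition on the graph. We impose
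none, and ask for the sparsest graph on which the search is correct. Let
$\Met(n,s,c)$ be its worst-case number of edges in general metrics, and
$\Euc(n,s,c)$ the same quantity in Euclidean space
(Definition~\ref{def:cost}). The value $c=\infty$ stands for queries in $P$,
so navigability is the corner $(s,c)=(1,\infty)$. Our results are as follows.

\begin{enumerate}[label=\textbf{(\arabic*)}]
\item \textbf{The complete metric trade-off.}
For all fixed $s\geq1$ and $1\leq c\leq\infty$,
\[
 \Met(n,s,c)=\Theta\bigl(n^{1+1/\ell}\bigr),
 \qquad
 \ell=\Bigl\lfloor (s-1)\frac c{c+1}\Bigr\rfloor
     +\Bigl\lfloor (s+1)\frac c{c+1}\Bigr\rfloor .
\]
Thus the condition $c(s-1)\geq2$ of~\cite{adaptive} is necessary for any
subquadratic construction, while navigable graphs have optimal worst-case size
only in the phase $\ell=2$. The upper bound adapts the sampling hierarchy of
Thorup and Zwick~\cite{tz}. The lower bound extends the Zarankiewicz
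correspondence of~\cite{waizer} from paths of length two to paths of length
$\ell$, and then uses Conlon's graphs~\cite{conlon}.

\item \textbf{The Euclidean threshold.}
If
\[
 \Bigl(1-\frac1{s^2}\Bigr)^2+\Bigl(1-\frac1{c^2s^2}\Bigr)^2<1,
\]
some datasets in dimension $O(\log n)$ require the complete graph. If the
left side exceeds $1$, then $O(n^{2-\delta})$ edges suffice in every
dimension, for some $\delta=\delta(s,c)>0$. Here the Zarankiewicz problem
supplies the upper bound.

\item \textbf{Below $n^{3/2}$ with any slack.}
For fixed $0<\eps\leq1$,
\[
 n^{3/2-O(\sqrt\eps)}\leq\Euc(n,1+\eps,\infty)\leq n^{3/2-\Omega(\eps^2)}.
\]
The Euclidean lower bound of~\cite{waizer} therefore holds only at $s=1$,
whereas in general metrics the cost stays $\Theta(n^{3/2})$ for all $s<2$.
The polynomial saving extends to arbitrary queries whenever $c(s-1)>2$.
\end{enumerate}

As in the work on navigability, these are results about size. Worst-case
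sublinear query time is impossible for graph-based search without auxiliary
points~\cite{daliri}. Conroy et al.~\cite{conroy} obtain fast Euclidean search
for queries in $P$ under a different traversal rule. Paths confined to a ball,
our main object, also appear in the literature on weak
spanners~\cite{weak}, and spanners have been used to give recall
guarantees~\cite{li}.

Section~\ref{sec:preliminaries} fixes the model and states the two extremal
theorems we use. Section~\ref{sec:criterion} reduces correctness to the
existence of paths inside balls. Sections~\ref{sec:sampling}
and~\ref{sec:theta} prove the two halves of result~(1), and
Sections~\ref{sec:threshold} and~\ref{sec:partition} prove results~(2)
and~(3). Two probabilistic arguments are deferred to
Appendix~\ref{app:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Approximate nearest-neighbor search}

Let $(X,d)$ be a metric space and let $P\subseteq X$ consist of $n$ distinct
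points. Balls $B(x,r)$ are closed. Throughout, $s\geq1$ and
$c\in[1,\infty]$, with the conventions $1/\infty=0$ and $\infty\cdot0=0$.

\begin{definition}
For $u,t\in P$ and $q\in X$, we say that $t$ \emph{beats $u$ at $q$} if
$c\,d(q,t)<d(q,u)$.
\end{definition}

For finite $c$, the unbeaten points are the $c$-approximate nearest neighbors
of $q$. For $c=\infty$, the point $t$ beats $u$ exactly when $q=t\neq u$.

\subsection{Search model}

\begin{definition}
Let $G$ be a directed graph on $P$. \emph{Search with slack $s$} for a query
$q$ begins with a single discovered point, the start. In each step it takes a
discovered, unexpanded point $x$ closest to $q$. If there is none, or if
\[
 d(q,x)>s\cdot\min\{d(q,y):y\text{ discovered}\},
\]
it stops and returns a discovered point closest to $q$. Otherwise it expands
$x$, thereby discovering all out-neighbors of $x$.
\end{definition}

This is the algorithm of~\cite{adaptive} with $\gamma=s-1$, except that we
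continue in case of equality. That convention lets us dispense with any
assumption on ties.

\begin{definition}
\label{def:cost}
The graph $G$ is \emph{$(s,c)$-correct} if, for every query $q\in X$, every
start, and every way of breaking ties, no point of $P$ beats the output.
Let $\Met(n,s,c)$ be the maximum, over all $X$ and all $n$-point sets
$P\subseteq X$, of the least number of edges in an $(s,c)$-correct graph.
Define $\Euc(n,s,c)$ in the same way, with $X$ ranging over the Euclidean
spaces $\R^D$ of all dimensions.
\end{definition}

We use the parameters
\begin{equation}
 \theta=\frac1{1+1/c},\qquad
 i=\lfloor(s-1)\theta\rfloor,\qquad
 j=\lfloor(s+1)\theta-1\rfloor,\qquad
 \ell=i+j+1.
 \label{eq:parameters}
\end{equation}
This is the $\ell$ of the introduction. The arguments of the two floors differ
by $2\theta-1\in[0,1]$, so $0\leq i\leq j\leq i+1$.

\subsection{Bicliques and theta graphs}

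Paths are simple, and the length of a path is its number of edges.

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}]
\label{thm:kst}
For fixed $K$, a bipartite graph with $m$ vertices on each side and no copy of
$K_{K,K}$ has $O(m^{2-1/K})$ edges.
\end{theorem}

A theta graph consists of internally disjoint paths of equal length between
two vertices. For length two it is a biclique with two vertices on one side.
The next theorem provides dense graphs with no theta graph made of many paths
of length $\ell$.

\begin{theorem}[Conlon~\cite{conlon}]
\label{thm:conlon}
For every $\ell\geq2$ there is a constant $\Gamma$ such that, for every $n$,
some $n$-vertex graph with $\Omega_\ell(n^{1+1/\ell})$ edges has at most
$\Gamma$ paths of length $\ell$ between any two vertices.
\end{theorem}

\section{The path criterion}
\label{sec:criterion}

While $u$ is the best point found, the search may expand any discovered point
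of the \emph{search ball}
\[
 S(q,u)=B\bigl(q,\,s\,d(q,u)\bigr).
\]
All of our bounds come from asking what can be reached inside this ball.

\begin{lemma}
\label{lem:criterion}
Let $G$ be a directed graph on $P$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that whenever $t$ beats $u$ at $q$, there is a path from $u$ to
$t$ with all vertices in $S(q,u)$. Then $G$ is $(s,c)$-correct.
\item Suppose that $G$ is $(s,c)$-correct and that $t$ beats every other point
of $P$ at $q$. Then every $u\in P$ has a path to $t$ with all vertices in
$S(q,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $u$ be the output. When the search stops, every discovered point
of $S(q,u)$ has been expanded. If some $t$ beat $u$, the whole path from $u$
to $t$ would therefore have been discovered. This is impossible, since $t$ is
closer to $q$ than $u$ is.

For (b), start the search at $u$. It must return $t$. The best distance never
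exceeds $d(q,u)$, so every expanded point lies in $S(q,u)$, as does $t$.
Tracing back the discovery of $t$ gives the path.
\end{proof}

In particular, when all pairwise distances are distinct, a graph is
$(1,\infty)$-correct if and only if it is navigable.

Each of our constructions satisfies the hypothesis of~(a). This also covers
the top-$k$ search of~\cite{adaptive}, whose stopping rule uses the $k$-th
best distance. Taking $u$ to be the $k$-th returned point, the same proof shows
that every point that beats $u$ is returned.

\subsection{Two balls inside the search ball}

The next lemma removes the query from the problem.

\begin{lemma}
\label{lem:two-balls}
If $t$ beats $u$ at $q$ and $r=d(u,t)$, then
\[
 B\bigl(u,(s-1)\theta r\bigr)\cup B\bigl(t,((s+1)\theta-1)r\bigr)
 \subseteq S(q,u).
\]
\end{lemma}

\begin{proof}
Put $b=d(q,u)$. Then $d(q,t)\leq b/c=(1/\theta-1)b$, and so $r\leq b/\theta$.
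A point of the first ball is within $b+(s-1)b=sb$ of $q$. A point of the second
is within $(1/\theta-1)b+(s+1-1/\theta)b=sb$ of $q$.
\end{proof}

\section{The sampling construction}
\label{sec:sampling}

By Lemmas~\ref{lem:criterion} and~\ref{lem:two-balls}, it is enough to connect
each ordered pair $(u,t)$ at distance $r$ inside $B(u,ir)\cup B(t,jr)$. We use
the samples and bunches of Thorup and Zwick~\cite{tz}. As in the cluster-joining
step of Baswana and Sen~\cite{bs}, we stop halfway up the hierarchy and connect
the surviving centers directly.

\begin{theorem}
\label{thm:upper}
For all $n$, $s$ and $c$, we have $\Met(n,s,c)\leq(\ell+2)\,n^{1+1/\ell}$.
\end{theorem}

\begin{proof}
Let $p=n^{-1/\ell}$ and $A_0=P$. For $0\leq h<j$, form $A_{h+1}$ by keeping
each point of $A_h$ independently with probability $p$. If $A_h$ is nonempty,
let $\pi_h(x)$ be a point of $A_h$ nearest to $x$. Set
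$d(x,\emptyset)=\infty$. Join the following pairs of distinct points in both
directions:
\begin{enumerate}[label=(\roman*)]
\item $x\in P$ and $\pi_h(x)$, for $1\leq h\leq j$;
\item $x\in P$ and $w\in A_h$, for $0\leq h<j$, if $d(x,w)<d(x,A_{h+1})$;
\item $w\in A_i$ and $w'\in A_j$.
\end{enumerate}
Rule~(i) gives at most $jn$ pairs. For rule~(ii), list $A_h$ by distance from
$x$. Only points preceding the first kept point qualify, and their expected
number is at most $1/p-1$. Rule~(iii) gives at most $n^2p^{i+j}=n/p$ pairs in
expectation. Some outcome therefore has at most $2(j+1)n/p$ directed edges,
which is the claimed bound because $2j\leq\ell$.

Fix $u\neq t$ and $r=d(u,t)$, and suppose that no path joins $u$ to $t$ inside
$B(u,ir)\cup B(t,jr)$. We show by induction that
\[
 d(u,A_h)\leq hr\quad\text{and}\quad d(t,A_h)\leq hr
 \qquad(0\leq h\leq j).
\]
The case $h=0$ is trivial. Assume the claim for some $h<j$, and note that
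$h\leq i$. The point $w=\pi_h(u)$ lies in $B(u,ir)$ and is equal or adjacent to
$u$. It is therefore neither equal nor adjacent to $t$. By rule~(ii),
\[
 d(t,A_{h+1})\leq d(t,w)\leq(h+1)r.
\]
The same argument with $\pi_h(t)\in B(t,jr)$ bounds $d(u,A_{h+1})$.

It follows that $u,\pi_i(u),\pi_j(t),t$ all lie in $B(u,ir)\cup B(t,jr)$.
Consecutive points of this sequence are equal or adjacent, a contradiction.
\end{proof}

For instance, slack $s=\log_2n+2$ gives exact search in every metric space
with $O(n\log n)$ edges.

\section{The theta-graph correspondence}
\label{sec:theta}

The paths just constructed have total metric length at most $(2\ell-1)r$, so
the graph is a $(2\ell-1)$-spanner. To prove that such spanners need
$\Omega(n^{1+1/\ell})$ edges, one must find equally dense graphs of girth
greater than $2\ell$~\cite{althofer}. Their existence is the Erd\H{o}s girth
conjecture.

For search we can ask less of the graph, because a long cycle is of no use
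once it leaves the search ball. It suffices to exclude cycles of length at most
$\ell$ and to limit the number of short paths.

\begin{theorem}
\label{thm:transfer}
Let $H$ be an $n$-vertex graph with no cycle of length at most $\ell$, in which
any two vertices are joined by at most $\Lambda$ paths of length at most
$\ell$. Then
\[
 \Met(n,s,c)\geq\frac{|E(H)|}{\ell\Lambda}.
\]
\end{theorem}

\paragraph{Proof overview.}
We place one query on each edge $ut$ of $H$. Its search ball splits into a side
around $u$ and a side around $t$, and a correct graph must have an edge from
the first side to the second. That edge need not belong to $H$, but its
endpoints are joined by a short path of $H$ through $ut$. Hence it serves few
queries. For $s=1$ and $c=\infty$, this is essentially the charging argument
of~\cite{waizer}.

\subsection{The metric realization}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
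Let $X$ be obtained from $H$ by replacing each edge with a segment of length
one. Give $X$ the shortest-path distance truncated at $s+1$, which is a metric
even if $H$ is disconnected. Let $P=V(H)$, and let $G$ be $(s,c)$-correct.

If $c=\infty$, put $b=1$. Otherwise choose $b\in(\theta,1)$ close to $\theta$.
Since the floor function is right-continuous, in both cases we may assume
\[
 \lfloor(s-1)b\rfloor=i,\qquad\lfloor(s+1)b-1\rfloor=j.
\]

Fix an edge $ut$ of $H$. Let $q$ be the point of this edge at distance $b$
from $u$ and $1-b$ from $t$. Every data point other than $t$ is at distance at
least $b>c(1-b)$ from $q$, so $t$ beats all of them. By
Lemma~\ref{lem:criterion}(b), the graph $G$ has a path from $u$ to $t$ inside
$B(q,sb)$.

In the graph $H-ut$, let $U$ be the set of vertices within distance $i$ of $u$,
and $T$ the set of vertices within distance $j$ of $t$. The truncation does not
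affect $B(q,sb)$. A shortest route from $q$ to a data point in this ball leaves
the segment through $u$ with at most $sb-b$ left to travel, or through $t$ with
at most $sb-(1-b)$ left. Thus
\[
 P\cap B(q,sb)\subseteq U\cup T.
\]
The sets $U$ and $T$ are disjoint, since otherwise $ut$ would lie on a cycle of
length at most $i+j+1=\ell$. The path in $G$ therefore contains an edge $(x,y)$
with $x\in U$ and $y\in T$. Charge $ut$ to $(x,y)$.

A shortest path from $x$ to $u$ in $H-ut$ stays in $U$, and one from $t$ to $y$
stays in $T$. Together with $ut$, they form a path from $x$ to $y$ in $H$ of
length at most $\ell$. There are at most $\Lambda$ such paths, each with at
most $\ell$ edges. So $(x,y)$ is charged at most $\ell\Lambda$ times.
\end{proof}

\subsection{Conlon's construction}

\begin{lemma}
\label{lem:cleaning}
For every fixed $\ell\geq1$ and all large $n$, some graph with
$\Omega(n^{1+1/\ell})$ edges satisfies the hypotheses of
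Theorem~\ref{thm:transfer} with $\Lambda=O(1)$.
\end{lemma}

\begin{proof}
For $\ell=1$, take the complete graph. For $\ell\geq2$, start from the graph of
Theorem~\ref{thm:conlon}, and let $M$ be its number of edges. Repeatedly delete
vertices of degree less than $M/(2n)$. At least $M/2$ edges remain, and the
minimum degree tends to infinity with $n$.

Suppose two vertices $x,y$ are now joined by $\Gamma+1$ paths of some length
$h<\ell$. These paths use at most $(\Gamma+1)\ell$ vertices. We can therefore
greedily find a path of length $\ell-h$ from $y$ that otherwise avoids them.
Appending it gives $\Gamma+1$ paths of length $\ell$ with common endpoints,
which is impossible. So we may take $\Lambda=\Gamma\ell$.

In particular, each edge lies on at most $\Gamma\ell$ cycles of length at most
$\ell$, and shares such a cycle with at most $\Gamma\ell^2$ other edges.
Greedily keep at least a $1/(\Gamma\ell^2+1)$ fraction of the edges, no two of
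which share such a cycle. No cycle of length at most $\ell$ survives. Finally,
restore the deleted vertices as isolated vertices.
\end{proof}

\subsection{The complete phase diagram}

\begin{theorem}
\label{thm:phase}
For all $s\geq1$ and $c\in[1,\infty]$,
\[
 \Met(n,s,c)=\Theta\bigl(n^{1+1/\ell}\bigr),
\]
with constants depending only on $\ell$. In particular:
\begin{enumerate}[label=(\alph*)]
\item for finite $c$, the cost is $\Theta(n^2)$ if and only if $c(s-1)<2$;
\item exact search costs $\Theta(n^{1+1/k})$, where $k$ is the largest odd
integer not exceeding $s$;
\item finding every point of the dataset costs
$\Theta(n^{1+1/(2\lfloor s\rfloor)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:transfer} with
Lemma~\ref{lem:cleaning}. For~(a), note that $\ell=1$ exactly when $j=0$, that
is, when $(s+1)\theta<2$. For~(b) and~(c), substitute $\theta=1/2$ and
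$\theta=1$ in~\eqref{eq:parameters}.
\end{proof}

\section{The Euclidean threshold}
\label{sec:threshold}

In a general metric, a query can lie between two points while staying as far
from the others as the triangle inequality permits. Euclidean space does not
allow this for many pairs at once, and the quadratic region shrinks. Put
\[
 \alpha=1-\frac1{s^2},\qquad\beta=1-\frac1{c^2s^2}.
\]

\begin{theorem}
\label{thm:threshold}
Fix $s$ and $c$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha^2+\beta^2<1$, then $\Euc(n,s,c)=n(n-1)$, and this is attained
in dimension $O(\log n)$.
\item If $\alpha^2+\beta^2>1$, then $\Euc(n,s,c)=O(n^{2-\delta})$ for some
$\delta=\delta(s,c)>0$.
\end{enumerate}
\end{theorem}

For exact search the threshold is $s=\sqrt{2+\sqrt2}\approx1.848$, compared
with $s=3$ in general metrics. For $s=1+\gamma$ and $\gamma\to0$, it is
$c\sim1/(\sqrt2\,\gamma)$, compared with $c=2/\gamma$.

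\paragraph{Proof overview.}
The hard dataset is a regular simplex. For the upper bound, we connect a random
set of hubs to all points. A pair then needs its own edge only if one of its
search balls misses all hubs. A large biclique of pairs with otherwise empty
search balls would contain, approximately, two orthogonal simplices, and we
show that these force $\alpha^2+\beta^2\leq1$. Theorem~\ref{thm:kst} and the
sampling argument of Clarkson and Shor~\cite{cs} then bound the number of edges.

\subsection{The simplex}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Here $c$ is finite. For $a\in[0,1]$ write $b=\sqrt{1-a^2}$. At $a=\alpha$ we
have $b>\beta$, and hence $c^2(1-b)<s^{-2}=1-a$. By continuity, there is
$a\in(\alpha,1)$ with
\[
 c^2(1-b)<1-a<s^{-2}.
\]
Let $P$ be orthonormal. For distinct $u,t\in P$, take $q=au+bt$. Its squared
distance is $2(1-b)$ from $t$, $2(1-a)$ from $u$, and $2$ from every other
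data point. So $t$ beats every other point, and $P\cap S(q,u)=\{u,t\}$. By
Lemma~\ref{lem:criterion}(b), every correct graph contains $(u,t)$.

The inequalities are strict and do not involve $n$. The argument therefore
works for unit vectors whose pairwise inner products are at most a small
constant $\eta(s,c)$ in absolute value. Random sign vectors give $n$ such
vectors in dimension $O(\eta^{-2}\log n)$.
\end{proof}

\subsection{Isolated pairs}

Let $Q\subset\R^D$ be finite. Call a pair $(u,t)\in Q\times Q$
\emph{isolated in $Q$} if there is a \emph{witness} $q\in\R^D$ such that $t$
beats $u$ at $q$ and $Q\cap S(q,u)=\{u,t\}$. This requires $u\neq t$.

\begin{lemma}
\label{lem:isolated}
If $\alpha^2+\beta^2>1$, there is $K=K(s,c)$ such that no finite Euclidean set
$Q$ contains distinct points $u_1,\ldots,u_K,t_1,\ldots,t_K$ with every pair
$(u_k,t_l)$ isolated in $Q$.
\end{lemma}

\begin{proof}
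The hypothesis implies $s>1$. Fix $m$ so large that
\[
 \alpha_m=1-\frac m{(m-1)s^2}
 \qquad\text{and}\qquad
 \beta_m=1-\frac m{(m-1)c^2s^2}
\]
are positive and $\alpha_m^2+\beta_m^2>1$. Suppose the forbidden configuration
exists for every $K$.

We first show that it has a single scale. Let $(u,t)$ be isolated with witness
$q$, and let $z$ be any other point of $Q$. Then
\[
 \min\{\|z-u\|,\|z-t\|\}>(s-1)\|q-u\|\geq\frac{s-1}2\,\|u-t\|.
\]
So changing one index in $\|u_k-t_l\|$ changes its value by at most a constant
factor. The same inequality bounds the distances within each side from below,
and the triangle inequality bounds them from above. After scaling, all
distances among the $2K$ points lie in $[1/L,L]$, and each witness is within
$L$ of its pair, where $L$ depends only on $s$.

Next we make the configuration symmetric. Given $\eta>0$, color each pair of
points by its distance rounded to a multiple of $\eta$. Apply Ramsey's theorem
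to the $u_k$, then to the $t_l$, and then its bipartite version to the cross
pairs. For large $K$, this leaves $m$ points on each side such that each of the
three kinds of distances is constant up to $\eta$. Relabel them, and keep a
witness $q$ for $(u_1,t_1)$. These $2m+1$ points embed isometrically in a fixed
bounded subset of $\R^{2m}$. Let $\eta\to0$ along a convergent subsequence.

In the limit, $u_1,\ldots,u_m$ and $t_1,\ldots,t_m$ are regular simplices with
positive side lengths, all cross distances are equal, and
\begin{equation}
 \|q-u_1\|\leq\frac{\|q-u_k\|}{s},
 \qquad
 \|q-t_1\|\leq\frac{\|q-t_k\|}{cs}
 \qquad(2\leq k\leq m).
 \label{eq:limit}
\end{equation}
Let $\mu$ and $\nu$ be the two centroids, and put $x=u_1-\mu$ and $y=t_1-\nu$.
Both $t_l$ and $\mu$ are equidistant from all the $u_k$, so
$t_l-\mu\perp x$ for every $l$. Hence $y\perp x$ and $\nu-\mu\perp x$. By
symmetry, $\nu-\mu\perp y$. The vectors $q-\mu$ and $q-\nu$ therefore have the
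same coordinates $(a,b)$ along the orthonormal pair $x/\|x\|$, $y/\|y\|$.

By~\eqref{eq:limit},
\[
 \|q-\mu\|^2+\|x\|^2=\frac1m\sum_{k=1}^m\|q-u_k\|^2
 \geq\frac{m-1}m\,s^2\,\|q-\mu-x\|^2.
\]
Rearranging gives
\[
 2\langle q-\mu,x\rangle\geq\alpha_m\bigl(\|q-\mu\|^2+\|x\|^2\bigr)
 \geq2\alpha_m\|q-\mu\|\,\|x\|.
\]
Thus $a>0$ and $a\geq\alpha_m\|q-\mu\|\geq\alpha_m\sqrt{a^2+b^2}$. The same
computation for the second simplex gives $b\geq\beta_m\sqrt{a^2+b^2}$.
Squaring and adding yields $\alpha_m^2+\beta_m^2\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
By Lemma~\ref{lem:isolated} and Theorem~\ref{thm:kst}, every finite Euclidean
set $Q$ has $O(|Q|^{2-1/K})$ isolated pairs.

Put $p=n^{-1/(K+1)}$, and let $Z$ contain each point of $P$ independently with
probability $p$. Join every point of $Z$ to every other point in both
directions. Also add $(u,t)$ whenever this pair is isolated in
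$Z\cup\{u,t\}$. If $t$ beats $u$ at $q$, then either $S(q,u)$ contains some
$z\in Z\setminus\{u,t\}$, giving the path $u,z,t$, or the edge $(u,t)$ is
present. The graph is correct by Lemma~\ref{lem:criterion}(a).

Whether $(u,t)$ is isolated in $Z\cup\{u,t\}$ is independent of whether $u$ and
$t$ belong to $Z$. The expected number of added pairs is therefore $p^{-2}$
times the expected number of isolated pairs of $Z$. Since
$\Ex|Z|^2\leq2(pn)^2$, Jensen's inequality bounds the expected number of
edges by
\[
 2pn^2+O\bigl(p^{-2}(pn)^{2-1/K}\bigr)=O\bigl(n^{2-1/(K+1)}\bigr).\qedhere
\]
\end{proof}

\section{The spherical partition}
\label{sec:partition}

We now return to the corner $(s,c)=(1,\infty)$, where the Euclidean cost is
$\Theta(n^{3/2})$~\cite{waizer}. At this corner only the order of the
distances matters. With positive slack their values matter too, and Euclidean
geometry gives a polynomial saving.

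\begin{theorem}
\label{thm:barrier}
There are universal constants $\kappa_0,\kappa_1>0$ such that, for every fixed
$0<\eps\leq1$ and all large $n$,
\[
 n^{3/2-\kappa_1\sqrt\eps}\leq\Euc(n,1+\eps,\infty)\leq n^{3/2-\kappa_0\eps^2}.
\]
The upper bound also holds for $\Euc(n,s,c)$ whenever
$(s+1)\theta\geq2+\eps$.
\end{theorem}

\paragraph{Proof overview.}
We start from the grouping idea behind the $O(n^{3/2})$ bound
of~\cite{conway}: split $P$ into cliques, and link each target from its
closest point in each clique. Hubs take care of all search balls with many more
than $\sqrt n$ points. A target then needs links only from cliques that meet
one small ball around it. We choose the cliques so that every such ball meets
few of them. This is possible because the ball is separated by a relative
margin $\eps$ from almost all of the data, so a random sphere divides the ball
and the data in noticeably different proportions.

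\subsection{One random sphere}

Put $\zeta=10^{-4}\eps$ and $\lambda=10^{-10}\eps^2$.

\begin{lemma}
\label{lem:cut}
Every finite $Q\subset\R^D$ has a random partition into two possibly empty
parts $Q_0,Q_1$ with the following property. If $t\in\R^D$ and $r\geq0$ satisfy
$|Q\cap B(t,(1+\eps)r)|\leq\zeta|Q|$, and $A=Q\cap B(t,r)$, then
\[
 \Ex\Bigl[\sqrt{|A\cap Q_0|\,|Q_0|}+\sqrt{|A\cap Q_1|\,|Q_1|}\Bigr]
 \leq(1-\lambda)\sqrt{|A|\,|Q|}.
\]
\end{lemma}

One distribution serves all centers and radii, so the aspect ratio of the data
will play no role. The proof is in Appendix~\ref{app:cut}.

\subsection{The recursive partition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:barrier}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:two-balls}, it suffices to give
each pair $u,t\in P$ a path from $u$ to $t$ inside
\[
 P_{u,t}=P\cap B\bigl(t,(1+\eps)\|u-t\|\bigr).
\]
Constants below may depend on $\eps$. Set
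\[
 \delta=\lambda/8,\qquad N=n^{1/2+\delta},\qquad
 m=\lfloor\tfrac15\log_2n\rfloor,\qquad
 A_t=\{u\in P:|P_{u,t}|\leq N\}.
\]
Let $r_t$ be the largest distance from $t$ to a point of $A_t$. Then
$A_t=P\cap B(t,r_t)$, and $B(t,(1+\eps)r_t)$ contains at most $N$ data points.

Partition $P$ by Lemma~\ref{lem:cut}, and repeat independently inside each
part, for $m$ levels. For a fixed target $t$, define
\[
 \Phi_h=\sum_{Q\text{ at level }h}\sqrt{|A_t\cap Q|\,|Q|},
 \qquad\text{so that}\qquad\Phi_0\leq\sqrt{Nn}.
\]
The contraction in Lemma~\ref{lem:cut} applies to every part with
$|Q|\geq N/\zeta$. By Cauchy--Schwarz, the smaller parts contribute at most
$\Sigma=N\sqrt{2^m/\zeta}$ in total, and splitting them does not increase
their contribution. Hence
\[
 \Ex\,\Phi_{h+1}\leq(1-\lambda)\,\Ex\,\Phi_h+\lambda\Sigma.
\]
We have $(1-\lambda)^m=O(n^{-\lambda/4})$ and
$\Sigma=O(n^{-1/10}\sqrt{Nn})$. Therefore
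\begin{equation}
 \Ex\,\Phi_m\leq(1-\lambda)^m\sqrt{Nn}+\Sigma
 =O\bigl(n^{-2\delta}\sqrt{Nn}\bigr).
 \label{eq:potential}
\end{equation}

Let $g=\lceil n/N\rceil$. Split each final part $Q$ arbitrarily into
$\lceil|Q|/g\rceil$ groups of size at most $g$. The number of these groups that
meet $A_t$ is at most
\[
 \min\{|A_t\cap Q|,\ |Q|/g+1\}\leq\sqrt{|A_t\cap Q|\,|Q|/g}+1.
\]
Summing over $Q$ and using~\eqref{eq:potential}, the expected number of groups
meeting $A_t$ is $O(n^{-2\delta}N+2^m)=O(n^{1/2-\delta})$.

Finally, fix a set $Z\subseteq P$ of $O((n/N)\log n)$ points that meets every
$P_{u,t}$ of size greater than $N$. A random sample of this size works, since
there are at most $n^2$ such sets. The graph consists of:
\begin{enumerate}[label=(\roman*)]
\item all edges inside each group;
\item for each $t$ and each group meeting $A_t$, an edge to $t$ from a point of
the group closest to $t$;
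\item all edges between $Z$ and $P$, in both directions.
\end{enumerate}
Loops are omitted. If $u\in A_t$, go from $u$ to the point of its group chosen
in~(ii), which is no farther from $t$ than $u$ is, and then to $t$. If
$u\notin A_t$, go through a point of $Z\cap P_{u,t}$. Both routes stay in
$P_{u,t}$. The expected number of edges is $O(n^{3/2-\delta}\log n)$, which
proves the bound with $\kappa_0=10^{-11}$.
\end{proof}

The lower bound comes from a random dataset and is proved in
Appendix~\ref{app:random}.

\section{Discussion}
\label{sec:discussion}

Correctness of graph search is a matter of connectivity inside balls. In
general metrics its cost is determined by the Tur\'an problem for theta
graphs, and the Zarankiewicz exponent of navigability is the case of paths of
length two. In Euclidean space both the quadratic and the $n^{3/2}$ barriers
give way at smaller slack.

The Euclidean picture is not complete. We have not determined the cost on the
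curve $\alpha^2+\beta^2=1$ or the exact exponent beyond it, and
Theorem~\ref{thm:barrier} leaves a gap between $\eps^2$ and $\sqrt\eps$. By
Lemma~\ref{lem:two-balls}, every spanner of stretch $2(s-1)\theta$ is
$(s,c)$-correct. For large fixed $s$, the spanners of~\cite{his} thus give
$n^{1+O(1/s^2)}$ edges, and a matching lower bound would also apply to spanners
with no hop restriction; see~\cite{kp}. We do not settle the question
of~\cite{waizer} whether the bound $\Omega(n^{3/2})$ at $s=1$ holds in
polylogarithmic dimension. Finally, our graphs may contain vertices of large
degree, and we make no claim about their query time.

\appendix
\section{Deferred proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:cut}}
\label{app:cut}

We lift the data to a sphere and cut it with a random hyperplane, as in the
separator construction of Miller, Teng, Thurston and Vavasis~\cite{mttv}. The
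second-moment estimate is the one in Nesterov's rounding
argument~\cite{nesterov}.

\begin{proof}
If $|Q|\leq2$, the hypothesis forces $A=\emptyset$, and any partition works.
Otherwise, take a smallest ball that is centered at a point of $Q$ and contains
at least half of $Q$. Its radius is positive, so we may assume it is $B(0,1)$.
Map each point to the unit vector
\[
 \psi(x)=\frac{(1,\ \sqrt2\,x,\ \|x\|^2)}{1+\|x\|^2}\in\R^{D+2}.
\]
For a standard Gaussian vector $\xi$, let
$Q_1=\{x\in Q:\langle\xi,\psi(x)\rangle>0\}$ and $Q_0=Q\setminus Q_1$.

Fix $t$ and $r$ as in the lemma. We may assume $A\neq\emptyset$. Let $\Delta$
be the mean of $\psi$ over $Q$ minus its mean over $A$. We first show that
\begin{equation}
 \|\Delta\|\geq\eps/15000.
 \label{eq:mean-gap}
\end{equation}
Put $W=1+\|t\|^2$ and
\[
 F(x)=\frac{\|x-t\|^2-r^2}{W(1+\|x\|^2)}=\langle w,\psi(x)\rangle,
 \qquad
 w=\frac{(\|t\|^2-r^2,\ -\sqrt2\,t,\ 1)}{W}.
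\]
Some point of $Q\cap B(0,1)$ lies outside $B(t,r)$. Hence $r\leq1+\|t\|$ and
$r^2\leq2W$. It follows that $\|w\|\leq1+r^2/W\leq3$ and that $F\geq-2$
everywhere.

We claim that at least half of the points of $Q$ satisfy
\begin{equation}
 \|x-t\|^2\geq W(1+\|x\|^2)/290.
 \label{eq:far}
\end{equation}
If $\|t\|\geq2$, every $x\in B(0,1)$ does, since $\|x-t\|^2\geq\|t\|^2/4$ and
$W(1+\|x\|^2)\leq\frac52\|t\|^2$. Suppose instead that $\|t\|<2$. The ball
$B(t,1/3)$ contains less than half of $Q$; otherwise a ball of radius $2/3$
about one of its data points would contradict minimality. For $x$ outside this
ball, $1\leq3\|x-t\|$ and $\|x\|\leq7\|x-t\|$. Since $W\leq5$, this
gives~\eqref{eq:far}.

So at least a quarter of the points of $Q$ satisfy~\eqref{eq:far} and lie
outside $B(t,(1+\eps)r)$. For these points,
$\|x-t\|^2-r^2\geq\frac\eps2\|x-t\|^2$, and hence $F(x)\geq\eps/580$. Also,
$F>0$ outside $A$, and $|A|\leq\zeta|Q|$. The mean of $F$ over $Q$ is therefore
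at least
\[
 \frac{\eps}{2320}-2\zeta\geq\frac\eps{5000},
\]
while its mean over $A$ is at most zero. Thus
$\langle w,\Delta\rangle\geq\eps/5000$, which proves~\eqref{eq:mean-gap}.

Now let $a=|Q_1|/|Q|$, $b=|A\cap Q_1|/|A|$, and
$\omega_x=1/|Q|-\mathbf 1_A(x)/|A|$. Since $\sum_x\omega_x=0$, almost surely
$a-b=\frac12\sum_x\omega_x\sgn\langle\xi,\psi(x)\rangle$. For unit vectors
$v,v'$ we have
$\Ex[\sgn\langle\xi,v\rangle\sgn\langle\xi,v'\rangle]
=\frac2\pi\arcsin\langle v,v'\rangle$. Therefore
\[
 \Ex(a-b)^2
 =\frac1{2\pi}\sum_{x,y\in Q}\omega_x\omega_y
   \arcsin\langle\psi(x),\psi(y)\rangle
 \geq\frac{\|\Delta\|^2}{2\pi}.
\]
The inequality keeps only the linear term of the arcsine series. The other
terms are nonnegative, because the series has nonnegative coefficients and
entrywise powers of a Gram matrix are positive semidefinite. Finally,
Cauchy--Schwarz gives
\[
 \sqrt{ab}+\sqrt{(1-b)(1-a)}\leq\sqrt{(a+1-b)(b+1-a)}\leq1-\tfrac12(a-b)^2.
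\]
Take expectations and multiply by $\sqrt{|A|\,|Q|}$. The lemma follows, since
$\|\Delta\|^2/(4\pi)\geq\lambda$ by~\eqref{eq:mean-gap}.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:barrier}}
\label{app:random}

The argument adapts the random instances of~\cite{diwan,waizer} to positive
slack.

\begin{proof}
A correct graph is strongly connected, so it has at least $n$ edges. By taking
$\kappa_1$ large, we may therefore assume that $\eps$ is below a small absolute
constant. Put
\[
 D=\Bigl\lceil\frac{\ln n}\eps\Bigr\rceil,\qquad
 \rho=3\sqrt\eps,\qquad
 \sigma=\sqrt{\eps(1+\rho)},\qquad
 \tau=\sigma+3\eps.
\]
Draw $n$ points independently and uniformly from $\{\pm D^{-1/2}\}^D$. For such
a point $x$, a fixed vector $v\neq0$ and $a>0$, Hoeffding's inequality gives
$\Pr(\langle x,v\rangle\geq a)\leq\exp(-Da^2/(2\|v\|^2))$. The following three
events each have probability $1-o(1)$.

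First, all pairwise inner products are at most $\rho$, since each pair fails
with probability at most $n^{-9/2}$. In particular, the points are distinct.

Second, for every pair $u\neq v$, fewer than $k=\lceil\ln n\rceil$ other points
$t$ satisfy $\langle u+v,t\rangle\geq2\sigma$. To see this, condition on $u,v$
with $\langle u,v\rangle\leq\rho$. Each other point qualifies independently,
with probability at most $\exp(-D\sigma^2/(1+\rho))\leq1/n$. So $k$ points
qualify with probability at most $1/k!=o(n^{-2})$.

Third, at least $n^{3/2-O(\sqrt\eps)}$ ordered pairs $u\neq t$ satisfy
$\langle u,t\rangle\geq\tau$. Indeed, by Stirling's formula, a given pair does
so with probability $\exp(-(I(\tau)+o(1))D)$, where
\[
 I(\tau)=\tfrac{1+\tau}2\ln(1+\tau)+\tfrac{1-\tau}2\ln(1-\tau)
 =\tfrac12\tau^2+O(\tau^4)=\tfrac\eps2\bigl(1+O(\sqrt\eps)\bigr).
\]
This probability is $n^{-1/2-O(\sqrt\eps)}$. For each $u$ the number of such
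$t$ is binomial, so Chernoff's inequality and a union bound apply.

Fix a dataset with all three properties and a $(1+\eps,\infty)$-correct graph
on it. Let $u\neq t$ satisfy $\langle u,t\rangle\geq\tau$. By
Lemma~\ref{lem:criterion}(b) with $q=t$, there is an edge $(u,v)$ with
$v\neq u$ and $\|v-t\|\leq(1+\eps)\|u-t\|$. Then
\[
 1-\langle v,t\rangle\leq(1+3\eps)(1-\tau)\leq1-\sigma,
\]
so $\langle u+v,t\rangle\geq2\sigma$. By the second property, one edge serves
at most $k$ pairs $(u,t)$, counting the case $t=v$. The graph therefore has at
least $n^{3/2-O(\sqrt\eps)}/k$ edges, which proves the bound.
\end{proof}

\end{document}
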